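\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,natbib}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\Nsec}{N_{\rm sec}}
\newcommand{\Nbr}{N_{\rm br}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The accuracy of Euler characteristic P-values for cone alternatives in Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made when the P-value $P$ of the maximum of a random field of test statistics for a cone alternative is replaced by the expected Euler characteristic (EC) of the excursion set. Taylor and Worsley computed this expectation. When the variance is estimated at each point, its use as a P-value has been a heuristic, even for T and F random fields. We prove that for every convex cone the error at high thresholds is at most $P^{1+c}$, uniformly in the degrees of freedom. For non-degenerate fields we show that the approximation is conservative, and we find the exact exponent of the error in every asymptotic regime. With $\nu\geq D+3$ degrees of freedom in $D$ dimensions, the error at threshold $t$ is asymptotic to an explicit multiple of $t^{-3(\nu-D)/2-1}$.
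\end{abstract}

\section{Introduction}

There are two classical geometric approximations to the tail of the maximum of a smooth random field. One uses volumes of tubes and the other uses the expected Euler characteristic (EC). They agree where both apply \citep{TK}, and the Gaussian Kinematic Formula \citep{GKF} puts the second in closed form for many functions of Gaussian random fields. It does not say how close the answer is to the truth.

Let $T(s)$ be a random field of test statistics on a search region $S\subset\real^D$, let $A_t=\{s\in S:T(s)\geq t\}$, and write $\varphi$ for the EC. This paper is about the error
\begin{equation}\label{eq:Delta}
\Delta=\widehat P-P,\qquad P=\Pp\Big(\max_{s\in S}T(s)\geq t\Big),\qquad \widehat P=\Ee\,\varphi(A_t).
\end{equation}
We take $T$ to be either of the two normalized statistics for a convex cone alternative, with $\nu$ residual degrees of freedom, for which \citet{TW} found $\widehat P$. The T and F random fields of \citet{W94} are special cases.

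For Gaussian fields of unit variance, \citet{TTA} proved that $|\Delta|\leq P^{1+\sigma_c^{-2}-o(1)}$, where $\sigma_c^2$ is a critical variance. Finer second order results are known in special cases, including stationary processes on an interval \citep{ABW}, isotropic fields \citep{AW} and Kostlan--Shub--Smale fields \citep{ADD}. There are extensions to non-constant variance \citep{Cheng} and to joint excursions of Gaussian fields \citep{CX}. Estimating the variance changes the problem. \citet{CWTG} remarked that exponential accuracy probably fails even for a T field. \citet{KS} showed that if a Gaussian field is divided by a single $\chi$ variable, the relative error need not tend to zero at all. We know of no earlier rate for $\Delta$ when the variance is estimated separately at each point.

Our main result, Theorem \ref{thm:main}, is that for non-degenerate fields
$$
0<\widehat P-P\leq P^{1+c}\qquad\text{for all }t\geq t_0\text{ and all }D<\nu\leq\infty,
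$$
where $c>0$ and $t_0$ do not depend on $\nu$. The bound on $|\Delta|$ needs only minimal regularity. The result follows from Theorems \ref{thm:fixed}--\ref{thm:far}, which give the size of the error as $t\to\infty$:
\begin{center}
\begin{tabular}{ll}
Degrees of freedom & Error $\Delta$\\ \hline
$\nu=D+1$ & of order $t^{-2}$\\
$\nu=D+2$ & of order $t^{-4}\log t$\\
$\nu\geq D+3$ fixed & $\sim$ explicit constant $\times\ t^{-3(\nu-D)/2-1}$\\
$\nu\to\infty$, $t/\sqrt\nu\to\tau<\infty$ & $P^{\beta(\tau)+o(1)}$, with $\beta(\tau)>1$ given by (\ref{eq:beta})\\
$\nu\to\infty$, $t/\sqrt\nu\to\infty$ & $P^{3/2+o(1)}$
\end{tabular}
\end{center}
The case $\tau=0$ includes Gaussian fields, for which we obtain the sign and the exact exponent of the error without any stationarity.

Like \citet{TTA}, we start from the fact that the error comes from critical points other than the global maximum. These are counted with signs, and much of the work goes into showing that they do not cancel. Section \ref{sec:test} defines the test statistics, Section \ref{sec:error} proves the results, and Section \ref{sec:app} interprets them for fMRI.

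\section{The test statistics}\label{sec:test}

\subsection{Definitions}

Let $\xi(s)$, $s\in\real^D$, $D\geq1$, be a Gaussian random field with mean zero, variance one, covariance $r(s,s')$ and $C^3$ paths. Let $Z=(X,Y)$ consist of $n=k+\nu$ independent copies of $\xi$, with $X(s)\in\real^k$ and $Y(s)\in\real^\nu$. The alternative is a closed convex cone $C$ that spans $\real^k$, $k\geq1$. Write $\Pi$ for the projection onto $C$ and $\Pi^\circ x=x-\Pi x$. The functions $|\Pi x|^2$ and $|\Pi^\circ x|^2$ are convex and add up to $|x|^2$. Their gradients are $2\Pi x$ and $2\Pi^\circ x$, and $\Pi,\Pi^\circ$ are 1-Lipschitz.

The {\em independently normalized} and {\em likelihood ratio} cone random fields are
$$
T_{\rm IN}=\frac{\sqrt\nu\,|\Pi X|}{|Y|},\qquad
T_{\rm LR}=\frac{\sqrt n\,|\Pi X|}{\sqrt{|Y|^2+|\Pi^\circ X|^2}}.
$$
For $\nu=\infty$ both mean the $\bar\chi$ random field $|\Pi X|$. Theorems 2 and 3 of \citet{TW} give $\widehat P=\sum_{d=0}^D{\cal L}_d(S)\rho_d(t)$, where ${\cal L}_d$ is Lipschitz--Killing curvature and
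\begin{equation}\label{eq:TW}
\rho_d^{\rm IN}(t)=\sum_{j=1}^kp_j\,\rho_d^{\rm F}\Big(\frac{t^2}{j};j,\nu\Big),\qquad
\rho_d^{\rm LR}(t)=\sum_{j=1}^kp_j\,\rho_d^{\rm F}\Big(\frac{t^2(n-j)}{jn};j,n-j\Big).
\end{equation}
Here $p_j$ are the $\bar\chi$ weights of $C$ and $\rho_d^{\rm F}$ is the EC density of the F field. Our proofs use only the definition (\ref{eq:Delta}) of $\widehat P$.

To treat both fields together, put $\iota=0$ for $T_{\rm IN}$, $\iota=1$ for $T_{\rm LR}$, and $\eps=\sqrt{\nu+\iota k}/t$. Then $A_t=\{s\in S:g(Z(s))\leq0\}$, where for $z=(x,y)$
\begin{equation}\label{eq:g}
g(z)=\tfrac12\big(|y|^2+\iota|\Pi^\circ x|^2-\eps^2|\Pi x|^2\big).
\end{equation}

\subsection{Regularity conditions}

The search region $S$ is a compact smooth $D$-dimensional submanifold of $\real^D$ with corners, such as a box or a smoothly bounded domain. It is a finite disjoint union of relatively open {\em faces} $F$, including its interior. Its tangent cones $T_sS$ are convex, and
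\begin{equation}\label{eq:reach}
\dist(s'-s,T_sS)\leq K|s'-s|^2,\qquad s,s'\in S.
\end{equation}
The letters $K$ and $c$ denote positive constants that may change from line to line. They may depend on $S$, $r$ and $C$, and in Section \ref{sec:fixed} also on $\nu$. Dots denote derivatives in $s$. Norms of functions are taken on a fixed closed ball $O$ with $S$ in its interior, and $M=1+\|Z\|_{C^3}$. Let $H\subset C^3(O)$ be the reproducing kernel Hilbert space of $\xi$. We use two conditions.
\begin{itemize}
\item[(A)] On $O$, $\Var(\dot\xi(s))$ is non-singular and $|r(s,s')|<1$ for $s\neq s'$.
\item[(B)] $H$ is dense in $C^2(O)$.
\end{itemize}
Condition (A) is assumed throughout. It gives $1-r(s,s')^2\asymp|s-s'|^2$. Integrals over faces, and derivatives $\nabla_F$ along them, refer to the metric $\Var(\dot\xi)$.

Condition (B) is what we mean by non-degenerate, and it implies (A). It holds if $\xi$ is stationary and the support of its spectral measure has an interior point, as for smoothed white noise. Indeed a continuous functional on $C^2(O)$ that annihilates $H$ has an entire Fourier transform vanishing on that support, so it is zero.

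\begin{lemma}\label{lem:interp}
Assume (B). Let $J$ range over a bounded family of linear maps $C^{1,1}(O)\to\real^p$ that have uniformly bounded right inverses with values in the quadratic polynomials. Then they have uniformly bounded right inverses with values in $H$. Equivalently, $\Var(J\xi)\geq cI_{p\times p}$.
\end{lemma}

\noindent{\bf Proof:} By (B) there is a linear map $L$ from the quadratics into $H$ that is as close as we like to the identity in $C^2$. If $R$ is the given right inverse, $JLR$ is then within $1/2$ of the identity for every $J$. Take $LR(JLR)^{-1}$. \qed

\medskip
The main example, with $h=|s'-s|>0$, is
\begin{equation}\label{eq:J}
J_{s,s'}f=\Big(f(s),\ \dot f(s),\ \frac{f(s')-f(s)-\dot f(s)(s'-s)}{h^2}\Big).
\end{equation}
It shows that under (B), for $s\in F$ and $s'\in O$,
\begin{equation}\label{eq:condvar}
\Var\big(\xi(s')\mid\xi(s),\nabla_F\xi(s)\big)^{1/2}\geq c\{h^2+\dist(s'-s,T_sF)\}.
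\end{equation}

\subsection{Dimensionality}

We assume that $m=\nu-D\geq1$, so that almost surely $Y$ has no zero in $O$. This is the whole range in which high thresholds give small P-values. If $\nu\leq D$ and (B) holds, then with positive probability $Y$ has a transversal zero inside $S$ at which $X$ is non-zero and interior to $C$. Both statistics are infinite there, so $P$ does not tend to zero.

\section{Error of the P-value approximation}\label{sec:error}

\subsection{Critical points}

In Lemmas \ref{lem:KR}--\ref{lem:transfer}, $g$ may be any function on $\{y\neq0\}$ (on $\real^k$ if $\nu=\infty$) such that $\{g\leq0\}$ is the rejection region, and whose gradient $b=\nabla g$ is locally Lipschitz and does not vanish on that region. Outside Section \ref{sec:prop} we use (\ref{eq:g}). Put $G=g\circ Z$.

Call $s\in A_t$ {\em critical} if $\dot G(s)w\geq0$ for all $w\in T_sS$. Then $\nabla_FG(s)=0$ on the face $F$ containing $s$. A {\em rival} of $s$ is a point $s'\in S\setminus\{s\}$ with $G(s')\leq G(s)$. All critical points except the lexicographically first global minimizer of $G$ are called {\em secondary}. A secondary point has a rival, and a critical point with a strictly lower rival is secondary.

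A critical point $s$ is {\em branching} if for every $\eta>0$ there are $s',s''\in S\setminus\{s\}$ such that $|s'-s|\leq\eta$, the lines $ss'$ and $ss''$ meet at an angle of at least $\pi/4$, and
$$
G(s')\leq G(s)+\eta|s'-s|^2,\qquad G(s'')\leq G(s)+\eta|s''-s|^2.
$$
Let $\Nsec$ and $\Nbr$ count the secondary and the branching points. Let $\gamma$ be standard Gaussian measure. For $s\in F$, let $\Pp_{s,z}$ be the law of $Z$ given $Z(s)=z$ and $b(z)^\top\nabla_FZ(s)=0$.

The next two lemmas rest on the Kac--Rice formula and Morse theory. Since $g$ need not be $C^2$, they are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:KR}
Let $F$ be a face of dimension $d$ and let $\psi\geq0$ be measurable. Summing over the points of $F\cap A_t$ where $\nabla_FG=0$,
$$
\Ee\sum_s\psi(s,Z)=(2\pi)^{-d/2}\int_F\int_{g\leq0}|b(z)|^{-d}\,
\Ee_{s,z}\big(|\det\nabla_F^2G(s)|\,\psi(s,Z)\big)\,\gamma(dz)\,ds.
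$$
\end{lemma}

\begin{lemma}\label{lem:morse}
Almost surely $\varphi(A_t)$ is the sum of the signs of $\det\nabla_F^2G$ over the critical points. The error $\Delta$ is the expectation of the same sum over the secondary points, and
\begin{equation}\label{eq:sandwich}
|\Delta|\leq\Ee\Nsec,\qquad \Delta\geq\Pp(A_t\text{ is disconnected})-\Ee\Nbr.
\end{equation}
\end{lemma}

When only exponents matter, expected counts can be replaced by probabilities. Let $W_p$ be the supremum, over $F$ and $s\in F$, of the $L^p$ norm of $|b|^{-d}\det\nabla_F^2G(s)$ under the measure $\int_{g\leq0}\Pp_{s,z}\,\gamma(dz)$.

\begin{lemma}\label{lem:transfer}
Let $N=\Nsec$ and let $\cal A$ be the set of paths having a critical point with a rival, or let $N=\Nbr$ and let $\cal A$ be the set of paths having a branching point. For $p>1$ and $0<\delta\leq1$,
$$
\Ee N\leq KW_p\big\{\delta^{-D}\,\Pp\big(\dist_{C^3}(Z,{\cal A})\leq\delta\big)\big\}^{1-1/p}.
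$$
\end{lemma}

\noindent{\bf Proof:} Given $Z(s)=z$, regress $Z$ on the standard Gaussian vector $\zeta=b^\top\nabla_FZ(s)/|b|$. The residual $\tilde Z$ has law $\Pp_{s,z}$ and is independent of $\zeta$, and $\|Z-\tilde Z\|_{C^3}\leq K|\zeta|$. Hence
$$
c\,\delta^D\,\Pp_{s,z}({\cal A})\leq\Pp\big(\dist_{C^3}(Z,{\cal A})\leq\delta\mid Z(s)=z\big).
$$
Integrate over $z$ and apply H\"older's inequality in Lemma \ref{lem:KR}. \qed

\medskip
We need one deterministic fact about the choice (\ref{eq:g}) when $\eps\leq1$. Here $b=(\iota\Pi^\circ x-\eps^2\Pi x,\,y)$, so $|y|\leq|b|\leq2\eps|x|$ on $\{g\leq0\}$. Also
$$
g(z')\geq g(z)+b\cdot(z'-z)+\tfrac12|y'-y|^2-\tfrac12\eps^2|x'-x|^2.
$$
If $s$ is critical, $s'\in S$ and $h=|s'-s|$, then (\ref{eq:reach}) gives $b\cdot(Z(s')-Z(s))\geq-K|b|Mh^2$. Therefore
\begin{equation}\label{eq:rival}
G(s')\leq G(s)+\eps h^2\quad\Longrightarrow\quad|Y(s')-Y(s)|\leq K\sqrt\eps\,Mh.
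\end{equation}
Thus an error requires both $Y=O(\eps)$ and a difference quotient of $Y$ that is $O(\sqrt\eps)$. This is the source of the exponent $3/2$.

\subsection{Fixed degrees of freedom}\label{sec:fixed}

Let $\sigma^2(s,e)=\Var(\partial_e^2\xi(s)\mid\xi(s),\dot\xi(s))$. Let $\Theta_S$ be the integral over $S$ of the average of $\sigma(s,e)^{m/2+1}$ over unit vectors $e$, all in the metric $\Var(\dot\xi)$. Let $\Theta_C$ be $\Ee|\Pi X(s)|^{3m/2+1}$ for $T_{\rm IN}$ and $\Ee(|X(s)|^{3m/2+1};X(s)\in C)$ for $T_{\rm LR}$.

\begin{theorem}\label{thm:fixed}
Fix $\nu=D+m$ and let $t\to\infty$. Under (A), $P\asymp\eps^m$ and $\Delta=O(\eps^{m+c})$. Under (B), $\Delta$ is eventually positive, $\Delta\asymp\eps^2$ if $m=1$, $\Delta\asymp\eps^4\log(1/\eps)$ if $m=2$, and for $m\geq3$
$$
\Delta\sim\kappa\,\Theta_C\,\Theta_S\,\eps^{3m/2+1},
$$
where, with $\cal N$ standard Gaussian,
$$
\kappa=\frac{16\,\nu!\ \Ee({\cal N}_+^{m/2+1})}{(4\pi)^{D/2}\,\Gamma(D/2)\,m(3m+2)\,m!\,(m+2)!}\cdot
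\frac{\int_0^\pi\sin^{m/2-2}\theta\,d\theta}{\int_0^\pi\sin^{3m/2}\theta\,d\theta}.
$$
\end{theorem}

\noindent{\bf Remark:} For $m\geq3$ the error comes from rivals at distance of order $\sqrt\eps$, and for $m=1$ from rivals at distance of order one. For $m=2$ all scales in between contribute equally.

\medskip
\noindent{\bf Proof:}

\step{Step 1: the leading term.} Under $\Pp_{s,z}$, the $\nu-1$ components $Y^\perp$ of $Y$ orthogonal to $y$ are independent copies of $\xi$ conditioned on $\xi(s)=0$, and are independent of the other components of $Z$. We always have $\|\nabla_F^2G\|\leq KM^2$, and integrating first over $|y|\leq\eps|x|$ gives
\begin{equation}\label{eq:mass}
\int_{g\leq0}|b|^{-d}(1+|z|)^K\gamma(dz)=O(\eps^{\nu-d}).
\end{equation}
Call $(s,z)$ {\em regular} if $g(z)\leq0$, $s$ is interior to $S$ and, when $\iota=1$, $x$ is interior to $C$. For regular pairs
\begin{equation}\label{eq:hess}
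\ddot G(s)=\dot Y^\top\dot Y+y\cdot\ddot Y+O(\eps^2M^2)=\dot Y^\top\dot Y+O(\eps M^2).
\end{equation}
Put $\alpha=\iota|\Pi^\circ x|/(2\eps|x|)$. Inside a ball of radius $R$, the parallel surfaces of $C$ have area $O(R^{k-1})$ by convexity. So the coarea formula gives
\begin{equation}\label{eq:mass2}
\int_{g\leq0,\ \alpha>0}\alpha^{-1/2}|b|^{-D}(1+|z|)^K\gamma(dz)=O(\eps^{m+1}).
\end{equation}
Since $\alpha\leq1/2$, irregular pairs contribute $O(\eps^{m+1})$ in Lemma \ref{lem:KR}. For regular pairs with $x$ and $y/\eps$ fixed, $\Ee_{s,z}\det\ddot G$ tends to the mean $(\nu-1)!/(m-1)!$ of a Wishart determinant. By dominated convergence $\widehat P\asymp\eps^m$.

\step{Step 2: the bound under (A).} Put $\delta=1/(10\nu)$. Consider the event that $M>\eps^{-\delta}$ or that $\dot Y(s)$ has a singular value below $\eps^\delta$. Since $\nu-1\geq D$, its $\Pp_{s,z}$-probability is at most $K(1+|z|)\eps^\delta$. By (\ref{eq:mass}) and Cauchy--Schwarz, such points contribute $O(\eps^{m+\delta/2})$ to $\Ee\Nsec$.

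For any other secondary point, (\ref{eq:rival}) and Taylor's formula put every rival at distance at least $\eps^{3\delta}$. These points are also $\eps^{3\delta}$ apart, because one of any two is a rival of the other. Placing balls of radius $\eps$ about each point and one of its rivals, we bound their number by $K\eps^{-2D}$ times the volume of
$$
\{(s,s')\in O^2:\ |s-s'|\geq\eps^{3\delta}/2,\ \ |Y(s)|,|Y(s')|\leq K\eps^{1-\delta}\}.
$$
The bound has mean $O(\eps^{2m-5\nu\delta})=O(\eps^{m+1/2})$. This proves the assertions under (A). From now on assume (B).

\step{Step 3: rivals at a given scale.} For $h=2^j\sqrt\eps\leq K$, $j\geq0$, let $R_h$ be the event that $s$ is critical and has a rival at a distance in $(h/2,h]$, or in $(0,h]$ if $j=0$. On $R_h$ there is $s'\in O$ with $h/2<|s'-s|\leq h$ and $|Y(s')|\leq K\eps M$. For $j>0$ this is the rival. For $j=0$ move a distance $h$ in the direction of the rival and use (\ref{eq:rival}).

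Let $e$ be the direction of $s'-s$. Since $\eps/h\leq h$, we have $|\dot Ye|\leq KMh$ on the segment from $s$ to $s'$. For regular pairs, (\ref{eq:hess}) then gives
\begin{equation}\label{eq:det}
|\det\ddot G(s)|\leq KM^{2D}h^2\quad\text{on }R_h.
\end{equation}
Also $|Y|\leq K\eps M$ on a box about $s'$ with side $c\eps/h$ along $e$ and sides $c\eps$ across it. So, integrating over the $s''\in O$ with $h/4\leq|s''-s|\leq2h$,
\begin{equation}\label{eq:box}
1_{R_h}\leq Kh\eps^{-D}\int1\{|Y(s'')|\leq K\eps M\}\,ds''.
\end{equation}

Under $\Pp_{s,z}$, the variance of $Z(s'')$ is $1-r(s,s'')^2\asymp h^2$ orthogonally to $b$, and is the conditional variance in (\ref{eq:condvar}) along $b$. The $x$ part of $b/|b|$ has length at least $\alpha$. So $Y(s'')$ has standard deviation of order $h$ in the $\nu-1$ directions orthogonal to $y$, and independently, along $y$, standard deviation
$$
\varsigma\geq c\{h^2+h\alpha+\dist(s''-s,T_sF)\}.
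$$
Regress $Z$ on the standardized version $\zeta$ of $Y(s'')$. Then $M\leq M_0+K|\zeta|$, where $M_0$ is independent of $\zeta$ and has $L^p$ norms at most $K_p(1+|z|)$. On $\{i-1\leq M_0<i,\ l-1\leq|\zeta|<l\}$, the event in (\ref{eq:box}) confines $\zeta$ to a set of volume $K\eps^\nu(i+l)^\nu h^{1-\nu}/\varsigma$, on which its density is at most $e^{-(l-1)^2/2}$. Summing over $i$ and $l$,
$$
\Ee_{s,z}\big(M^{2D};\,|Y(s'')|\leq K\eps M\big)\leq K(1+|z|)^K\eps^\nu h^{1-\nu}/\varsigma.
$$
With (\ref{eq:box}) and $\varsigma\geq ch^2$, this yields
\begin{equation}\label{eq:scale}
\Ee_{s,z}(M^{2D};R_h)\leq K(1+|z|)^K\eps^mh^{-m}.
\end{equation}

If $d<D$, using $\varsigma\geq ch\,\dist(s''-s,T_sF)^{1/2}$ instead gains a factor $h^{1/2}$ in (\ref{eq:scale}). If $\alpha>0$, using $\varsigma\geq ch^{3/2}\alpha^{1/2}$ gains a factor $(h/\alpha)^{1/2}$. By (\ref{eq:mass}) and (\ref{eq:mass2}), irregular pairs therefore contribute at most $K\eps^{2m+1}\sum_hh^{1/2-m}$ to $\Ee\Nsec$. Hence
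\begin{equation}\label{eq:reduced}
\Delta=(2\pi)^{-D/2}\iint_{\rm regular}|b|^{-D}E(s,z)\,\gamma(dz)\,ds+O(\eps^{3m/2+5/4}),
\end{equation}
where $E(s,z)=\Ee_{s,z}(\det\ddot G(s);\ s\text{ is secondary})$. By (\ref{eq:det}) and (\ref{eq:scale}),
\begin{equation}\label{eq:sum}
|E(s,z)|\leq K(1+|z|)^K\eps^m\sum_hh^{2-m}.
\end{equation}
This gives upper bounds of the stated order for every $m$.

\step{Step 4: the constant for $m\geq3$.} Fix $s$, $x$ and $y/\eps$, and write $y=\rho e_1$ with $|e_1|=1$. Choose linear coordinates in which $\dot\xi(s)$ is standard. Restrict the expectation $E(s,z)$ to the event that there is a rival within $L\sqrt\eps$. By the terms with $h\geq L\sqrt\eps$ in (\ref{eq:sum}), this changes it by $O(L^{2-m}\eps^{m/2+1})$.

Let $\lambda$ be the least singular value of the standard Gaussian $(\nu-1)\times D$ matrix $\dot Y^\perp(s)$, with right and left singular vectors $e$ and $e_2$. Let $\lambda_i$ be the others, and put $B=\dot Y^\perp(s)-\lambda e_2e^\top$. By the Wishart eigenvalue density \citep{Edelman}, the law of the matrix is
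$$
\lambda^{m-1}e^{-\lambda^2/2}\prod_i(1-\lambda^2/\lambda_i^2)_+\ d\lambda\,d\Omega,
$$
where $\Omega$ is a finite measure on the $\lambda_i$ and the singular vectors. It has all moments and makes $e$ uniform. Comparing the normalizing constants of the Wishart densities of sizes $D$ and $D-1$ gives
$$
\Omega_0:=\int\prod_i\lambda_i^2\,d\Omega=\frac{(\nu-1)!}{(m-1)!}\cdot\frac{2^{m/2+1}\Gamma(\nu/2+1)}{\Gamma(D/2)\,(m+1)!}.
$$

Realize $\Pp_{s,z}$ by projecting the columns of a standard Gaussian matrix orthogonally to $b$ to get $\dot Z(s)$, and adding the independent residual of $Z$ given $(Z(s),\dot Z(s))$. Then $e_1^\top\dot Y(s)=O(\eps)$. Substitute $\lambda=\mu\sqrt\rho$, hold all other variables fixed, and let $\eps\to0$. For $a\in\real$ and $w\perp e$, Taylor's formula gives
\begin{equation}\label{eq:blowup}
\rho^{-1}Y(s+\sqrt\rho\,ae+\rho w)\to e_1+\mu ae_2+\tfrac12a^2\tilde\zeta+Bw
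\end{equation}
locally in $C^2$. Here $\tilde\zeta$, the limit of $\partial_e^2Y(s)$, is an ${\rm N}(0,\sigma^2(s,e)I_{\nu\times\nu})$ residual plus a vector in the range of $B$. In the same variables $\rho^{-2}\eps^2|\Pi X|^2$ tends to a constant in $C^{1,1}$, and $\iota\Pi^\circ X$ eventually vanishes.

Let $\zeta$ be the projection of $\tilde\zeta$ onto the orthogonal complement of the range of $B$. This space has dimension $m+1$ and contains $e_1$ and $e_2$. Put $\zeta_j=\zeta\cdot e_j$. The minimum over $w$ of the squared length of the limit (\ref{eq:blowup}) is $1+a^2Q(a)$, where
$$
Q(a)=\mu^2+\zeta_1+\mu\zeta_2a+\tfrac14|\zeta|^2a^2.
$$
By (\ref{eq:hess}), $\rho^{-1}\det\ddot G(s)\to Q(0)\prod\lambda_i^2$.

A rival within $L\sqrt\eps$ has $|Y|\leq\eps M$, so its coordinate $w$ stays bounded. The admissible values of $a$ tend to an interval $|a|\leq L'$, with $L'$ proportional to $L$. If $Q$ is negative somewhere on this interval, there is a strictly lower rival for small $\eps$. If $Q$ is positive throughout, the limit has a unique non-degenerate minimum at the origin, and as $\dot G(s)=0$ there is no such rival. The remaining case has measure zero.

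For domination, write $M\leq M_0+K\lambda$, with $M_0$ free of $\lambda$ and $\eps$ and having all moments. On our event $\lambda\leq KL\sqrt\eps M$. So for small $\eps$ we have $M\leq2M_0$, and both $\mu$ and $\rho^{-1}|\det\ddot G|$ are bounded by polynomials in $M_0$.

Let $\theta$ be the angle between $\zeta$ and $e_2$. The quadratic $Q$ takes negative values exactly when $\mu^2\sin^2\theta<-\zeta_1$. Integrating $\mu^{m-1}(\mu^2+\zeta_1)$ over these $\mu>0$ gives
\begin{equation}\label{eq:muint}
(-\zeta_1)_+^{m/2+1}\Big(\frac{\sin^{-m-2}\theta}{m+2}-\frac{\sin^{-m}\theta}{m}\Big).
\end{equation}
Under the weight $(-\zeta_1)_+^{m/2+1}$, the density of $\theta$ is proportional to $\sin^{3m/2}\theta$. So both terms are integrable for $m\geq3$, and we may let $L\to\infty$. Since $\int_0^\pi\sin^{m/2}=\frac{m-2}{m}\int_0^\pi\sin^{m/2-2}$, the two terms combine with the factor
$$
\frac1{m+2}-\frac{m-2}{m^2}=\frac4{m^2(m+2)}>0.
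$$
Taking the expectation of (\ref{eq:muint}), we obtain
$$
\frac{E(s,z)}{\rho^{m/2+1}}\to
\frac{4\,\Omega_0\,\Ee({\cal N}_+^{m/2+1})}{m^2(m+2)}\cdot
\frac{\int_0^\pi\sin^{m/2-2}}{\int_0^\pi\sin^{3m/2}}\cdot{\rm ave}_e\,\sigma(s,e)^{m/2+1}.
$$
By (\ref{eq:sum}) we may pass to the limit in (\ref{eq:reduced}). The stated constant follows from $|b|/|y|\to1$ and
$$
(2\pi)^{-\nu/2}\int_{|y|\leq\eps|\Pi x|}|y|^{m/2+1-D}dy=\frac{2^{1-\nu/2}(\eps|\Pi x|)^{3m/2+1}}{\Gamma(\nu/2)(3m/2+1)}.
$$

\step{Step 5: lower bounds for $m=1,2$.} By (\ref{eq:hess}) and (\ref{eq:scale}), replacing $\det\ddot G$ by $\det\dot Y^\top\dot Y\geq0$ changes (\ref{eq:reduced}) by $O(\eps^{3m/2+1})$, which is negligible. We may then restrict $x$ to a closed ball in the interior of $C$ that excludes $0$, and $y$ to $\eps|x|/2\leq|y|\leq\eps|x|$. Let $V$ consist of $D$ components of $Y^\perp$, so that $\det\dot Y^\top\dot Y\geq(\det\dot V)^2$.

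Fix an interior point $s$. For dyadic $h$, let $E_h$ be the event that the least singular value of $\dot V(s)$ lies in $[h,2h)$, the others exceed $1$, and $V$ has a zero $s'$ with $h/K\leq|s'-s|\leq Kh$. These events are disjoint. Use the notation of Step 4 for the square matrix $\dot V(s)$, with $\lambda=\mu h$. As $h\to0$,
$$
h^{-2}V(s+hae+h^2w)\to\mu ae_2+\tfrac12a^2\tilde\zeta+Bw
$$
locally in $C^1$. The limit has a non-degenerate zero with $a=-2\mu/\zeta_2$. The density of $\lambda$ is positive at $0$, so Fatou's lemma gives $\Pp_{s,z}(E_h)\geq ch$ for $h\leq h_0$, where $c$ and $h_0$ may depend on $s$.

Condition on $V$, with $\sqrt\eps\leq h\leq h_0$. The other $m$ components of $Y(s')$ are independent. Of these, $m-1$ have mean zero and standard deviation of order $h$, and the last has mean $O(\eps)$ and standard deviation of order $h^2$. So $|Y(s')|\leq|y|/2$ has probability at least $c\eps^mh^{-m-1}$. Given this event, $X(s')-x$ is $O(h)$ in $L^2$. If $h_0$ is small, $G(s')<G(s)$ then holds with probability at least $1/2$.

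The modified $E(s,z)$ is therefore at least $c\,\eps^m\sum_{\sqrt\eps\leq h\leq h_0}h^{2-m}$. Integrate over $z$ and apply Fatou's lemma in $s$. \qed

\subsection{Large degrees of freedom, with $t/\sqrt\nu$ bounded}\label{sec:prop}

Now let $t,\nu\to\infty$ along a sequence with $t/\sqrt\nu\to\tau<\infty$, so that $1/\eps\to\tau$. Put $t_*=\sqrt\nu/\eps\sim t$. In this subsection $x$ and $v$ are functions, with random values $x=X/t_*$ and $v=|Y|^2/\nu$. We allow $\nu=\infty$, in which case $t_*=t$, $v=1$ and $1/\eps=0$. With
$$
q_\tau(x)=|\Pi x|^2-\iota\tau^2|\Pi^\circ x|^2
$$
we have $A_t=\{q_{1/\eps}(x)\geq v\}$. Write $q=q_\tau$. It is positively homogeneous of degree two, and $q(x)-|x|^2$ is concave.

The pair $\omega=(x,v)$ obeys a large deviation principle in $C^2(O)$ with speed $t^2$ and convex rate function
$$
I(\omega)=\tfrac12\|x\|_H^2+\tau^{-2}\Lambda^*(v),
$$
whose level sets are compact. Here $\Lambda^*$ is the Legendre transform of $\Lambda(\mu)=\log\Ee\exp\mu(\xi^2)$, defined on the dual of $C^2(O)$. For $\tau=0$ the second term is $0$ if $v\equiv1$ and $\infty$ otherwise.

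For $x$ this is Schilder's theorem for Gaussian measures \citep[Section 3.4]{DS}. For $v$, Cram\'er's theorem gives a weak principle at speed $\nu$ with rate $\Lambda^*$ \citep[Theorem 6.1.3]{DZ}. Exponential tightness holds because $\|\xi^2\|_{C^3}$ has a finite exponential moment and $C^3$ balls are relatively compact in $C^2$. When $\tau=0$, deviations of $v$ from $1$ have probability at most $e^{-c\nu}$, which is negligible at speed $t^2$.

For $v>0$ put $f_\omega=q(x)/v$. Call $s\in S$ {\em critical for} $\omega$ if $f_\omega(s)\geq1$ and $\dot f_\omega(s)w\leq0$ for all $w\in T_sS$. Let $\cal E$ be the set of $\omega$ that have a critical point $s$ and another point $s'\in S$ with $f_\omega(s')\geq f_\omega(s)$. Define
\begin{equation}\label{eq:beta}
I_1=\frac{\log(1+\tau^2)}{2\tau^2},\qquad I_2=\inf_{\cal E}I,\qquad\beta(\tau)=\frac{I_2}{I_1},
\end{equation}
with $I_1=1/2$ if $\tau=0$.

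\begin{theorem}\label{thm:prop}
Let $t,\nu\to\infty$ with $t/\sqrt\nu\to\tau<\infty$. Under (A), $t^{-2}\log P\to-I_1$ and $\liminf\log|\Delta|/\log P>1$. Under (B), $\Delta$ is eventually positive and
$$
\frac{\log\Delta}{\log P}\to\beta(\tau)\in(1,\infty).
$$
\end{theorem}

\noindent{\bf Remark:} For given $s,s'$, membership of $\cal E$ involves only $\omega(s)$, $\dot\omega(s)$ and $\omega(s')$, so finding $I_2$ is a finite dimensional problem. For $\tau=0$ it has a closed form. For a unit vector $u\in C$, let ${\cal T}(s,u)$ be the cone of random variables $a\cdot X(s)+u\cdot\dot X(s)w$ with $a\in T_uC$ and $w\in T_sS$. Then
\begin{equation}\label{eq:sigmac}
\beta(0)=1+\sigma_c^{-2},\qquad
\sigma_c=\sup\frac{\dist_{L^2}\big(u'\cdot X(s'),{\cal T}(s,u)\big)}{1-r(s,s')\,u\cdot u'},
\end{equation}
where the supremum is over $s\neq s'$ in $S$ and unit vectors $u,u'\in C$. To see this, identify linear functionals of $X$ with elements of $H^k$. The point $s$ is critical with $\Pi x(s)=\lambda u$, $\lambda\geq1$, exactly when $x=\lambda u\,r(s,\cdot)+\psi$ with $\psi$ polar to ${\cal T}(s,u)$. The two summands are orthogonal. The least $\|\psi\|_H$ for which $u'\cdot x(s')\geq\lambda$ is $\lambda$ divided by the ratio in (\ref{eq:sigmac}). This is the critical radius form of the exponent that appears as a one-sided bound in \citet{TK} and \citet{TTA}.

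\medskip
\noindent{\bf Proof:}

\step{Step 1: constraints at one point.} Given $\omega$ and $s_0$, put $(x_0,v_0)=\omega(s_0)$, $r_0=r(s_0,\cdot)$ and
$$
\bar\omega=\big(x_0r_0,\ 1+(v_0-1)r_0^2\big).
$$
If $I(\omega)<\infty$, then $v_0>0$ and
\begin{equation}\label{eq:onepoint}
I(\omega)\geq I(\bar\omega)=\tfrac12|x_0|^2+\frac{v_0-1-\log v_0}{2\tau^2},
\quad\text{with equality only if }\omega=\bar\omega.
\end{equation}
The last term is omitted if $\tau=0$. For $x$ this is orthogonal projection in $H$. For $v$, multiples of the point mass $\delta_{s_0}$ in the Legendre transform show that $v_0>0$, and $\mu=\frac12(1-1/v_0)\delta_{s_0}$ gives the bound. Equality holds exactly when $v$ is the derivative of $\Lambda$ at $\mu$. That derivative is the tilted mean of $\xi^2$, namely $1+(v_0-1)r_0^2$.

At a local minimum of the right side of (\ref{eq:onepoint}) subject to $q(x_0)\geq v_0$, the constraint is active. The Lagrange equations then give
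\begin{equation}\label{eq:opt}
x_0\in C,\qquad|x_0|^2=v_0=1/(1+\tau^2),\qquad I(\bar\omega)=I_1.
\end{equation}
Scaling $x$ up slightly makes the constraint strict, so the large deviation principle gives $t^{-2}\log P\to-I_1$. Under (\ref{eq:opt}) we also have
\begin{equation}\label{eq:unique}
f_{\bar\omega}\leq\frac{v_0r_0^2}{1-r_0^2+v_0r_0^2}<1\quad\text{away from }s_0.
\end{equation}

We shall use the deformation $\omega^\theta=(1-\theta)\omega+\theta\bar\omega$, $0\leq\theta\leq1$. It fixes $f_\omega(s_0)$ and multiplies $\dot f_\omega(s_0)$ by $1-\theta$, so it preserves criticality of $s_0$. By convexity,
\begin{equation}\label{eq:descent}
I(\omega^\theta)\leq I(\omega)-\theta\{I(\omega)-I(\bar\omega)\}.
\end{equation}

\step{Step 2: limits of paths that cause errors.} Apply Lemma \ref{lem:transfer} with $G=1-q_{1/\eps}(x)/v$ and $\delta=1$. On the rejection region $|b|\geq2/(t_*\sqrt{v(s)})$. So $|b|^{-d}|\det\nabla_F^2G|$ is at most $t^D$ times a polynomial in $\|\omega\|_{C^2}$ and $1/v(s)$, and $W_p=O(t^D)$ for each $p$. For finite $\nu$ we have $\|Y\|_{C^3}\leq\nu^{3/4}$ outside an event of probability $\exp(-c\nu^{3/2})$. A unit change of $Z$ in $C^3$ then changes $\omega$ by $o(1)$.

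Let ${\cal K}_{\rm sec}$ and ${\cal K}_{\rm br}$ be the closed sets of subsequential $C^2$ limits of pairs $\omega$ coming from the two sets $\cal A$ of Lemma \ref{lem:transfer}. Apply the large deviation upper bound to the closed $1/j$-neighborhood of all such pairs from the $j$th term of the sequence on. These sets decrease to the limit set, and $I$ has compact level sets. Letting $j,p\to\infty$,
\begin{equation}\label{eq:upper}
\limsup t^{-2}\log\Ee\Nsec\leq-\inf_{{\cal K}_{\rm sec}}I,\qquad
\limsup t^{-2}\log\Ee\Nbr\leq-\inf_{{\cal K}_{\rm br}}I.
\end{equation}
Both infima are attained if finite.

Let $\omega\in C^2$ have $v>0$. A {\em contact sequence} for $\omega$ consists of $\omega_i\to\omega$ in $C^{1,1}$, points $s_i$ critical for $\omega_i$, and points $s_i'\in S$ with $h_i=|s_i'-s_i|>0$, such that
$$
f_{\omega_i}(s_i')\geq\lambda_i-o(h_i^2),\qquad\lambda_i=f_{\omega_i}(s_i).
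$$
We pass to a subsequence so that $s_i\to s_0$, $s_i'\to s_0'$ and $(s_i'-s_i)/h_i\to e$. The sequence is {\em local} if $s_0'=s_0$. The point $s_0$ is critical for $\omega$, because the consequence $\dot f_{\omega_i}(s_i)(s-s_i)\leq K|s-s_i|^2$ of (\ref{eq:reach}) passes to the limit.

Every $\omega\in{\cal K}_{\rm sec}$ of finite rate has a contact sequence. The only point to check is the change from $q_{1/\eps}$ to $q$. If $\lambda_i\geq1$ is the critical value, then $q_{1/\eps}(x_i)-\lambda_iv_i=q(x_i)-\lambda_i\tilde v_i$, where $\tilde v_i=v_i+\iota(\eps^{-2}-\tau^2)|\Pi^\circ x_i|^2/\lambda_i\to v$ in $C^{1,1}$. So we may take $\omega_i=(x_i,\tilde v_i)$. In the same way, every $\omega\in{\cal K}_{\rm br}$ of finite rate has two contact sequences with the same $s_0$. The first is local, and their directions $e$ are not parallel.

\step{Step 3: the bound under (A).} We claim that
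\begin{equation}\label{eq:nolocal}
\text{if $\omega=\bar\omega$ at $s_0$, then $\omega$ has no local contact sequence at $s_0$.}
\end{equation}
Suppose it has one, and put $\ell_i=\nabla q(x_i(s_i))\cdot x_i-\lambda_iv_i$. Concavity of $q-|\cdot|^2$ gives
$$
(q(x_i)-\lambda_iv_i)(s_i')\leq\ell_i(s_i')-\ell_i(s_i)+|x_i(s_i')-x_i(s_i)|^2.
$$
The last term is $o(h_i^2)$ since $\dot x(s_0)=0$. With $\lambda=f_\omega(s_0)$, the functions $\ell_i$ converge in $C^{1,1}$ to $\lambda\{2v_0r_0-1-(v_0-1)r_0^2\}$. At $s_0$ this has zero gradient and negative definite Hessian $2\lambda\ddot r_0(s_0)$. By criticality and (\ref{eq:reach}), $\dot\ell_i(s_i)(s_i'-s_i)\leq K|\dot\ell_i(s_i)|h_i^2=o(h_i^2)$. So the right side is at most $-ch_i^2$, a contradiction.

Now suppose $\omega$ has a contact sequence and $I(\omega)\leq I_1$. By Step 1, $\omega=\bar\omega$ and (\ref{eq:opt}) holds. The sequence is then local by (\ref{eq:unique}), contrary to (\ref{eq:nolocal}). Thus every pair with a contact sequence has $I(\omega)>I_1$. With (\ref{eq:sandwich}) and (\ref{eq:upper}), this proves the assertion under (A). From now on assume (B).

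\step{Step 4: the sharp upper bound.} Along a contact sequence the maps $J_i=J_{s_i,s_i'}$ of (\ref{eq:J}) converge pointwise on $C^2$ to a map $J$. In the local case its last entry is $\frac12\partial_e^2f(s_0)$. We claim that
\begin{equation}\label{eq:replace}
x'\in H^k,\ Jx'=Jx\quad\Longrightarrow\quad(x'+\psi_i,v)\in{\cal E}\text{ for some }\psi_i\to0\text{ in }H^k,
\end{equation}
with $s_i,s_i'$ as the two points. In particular $I(x',v)\geq I_2$.

To prove this, put $x_i^*=\{(1+\eta_i|\cdot-s_i|^2)\,v/v_i\}^{1/2}x_i$. By homogeneity, $f_{(x_i^*,v)}=(1+\eta_i|\cdot-s_i|^2)f_{\omega_i}$. If $\eta_i\to0$ slowly enough, then $(x_i^*,v)$ satisfies the conditions defining $\cal E$ at $s_i,s_i'$, and $x_i^*\to x$ in $C^{1,1}$. Hence $J_i(x_i^*-x')\to0$. Lemma \ref{lem:interp} supplies $\psi_i\to0$ in $H^k$ with $J_i(x'+\psi_i)=J_ix_i^*$, which proves (\ref{eq:replace}).

Taking $x'=x$ gives $\inf_{{\cal K}_{\rm sec}}I\geq I_2$, so $\limsup t^{-2}\log|\Delta|\leq-I_2$. Lemma \ref{lem:interp} also shows that $I_2<\infty$. A minimizing sequence in $\cal E$ has a subsequence which is a contact sequence for its limit $\omega$. Lower semicontinuity and (\ref{eq:replace}) give $I(\omega)=I_2$, and so $I_2>I_1$ by Step 3.

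\step{Step 5: disconnection occurs at rate $I_2$.} Let $\omega$ be this minimizer. First, $s_0$ maximizes $f_\omega$ on $S$. Otherwise $\omega^\theta\in\cal E$ for small $\theta$, so $\omega=\bar\omega$ by (\ref{eq:onepoint}) and (\ref{eq:descent}). All nearby pairs of the form $\bar\omega$ with $q(x_0)\geq v_0$ then lie in $\cal E$, so $(x_0,v_0)$ is a local minimum as in (\ref{eq:opt}). This contradicts (\ref{eq:unique}).

Next we show that there are $x'$ arbitrarily close to $x$ in $H^k$ for which $f_{(x',v)}$ has two maximizers. This is an analogue of the relation between normal rays and unique nearest points in \citet[Theorem 4.8]{Fed59}. Suppose instead that the maximizer is unique for all $x'$ near $x$. By (\ref{eq:replace}), choose $x_i\to x$ in $H^k$ with $(x_i,v)\in\cal E$ at the points $s_i,s_i'$.

Choose $\psi\in H^D$ close in $C^1$ to $s\mapsto s-s_0$, and put $L_i=\psi-\psi(s_i)r(s_i,\cdot)$. Then $L_i(s_i)=0$ and $|L_i(s)|\geq|s-s_i|/2$ for large $i$. For $a$ in a small closed ball about $0$ in $\real^D$, define
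$$
f_{i,a}=q\big(x_i+(a\cdot L_i)x_0\big)/v,\qquad\Phi_i(a)=\max_Sf_{i,a}\geq f_{i,0}(s_i).
$$
For large $i$ the maximizer $s(a)$ is unique and close to $s_0$. There the derivative of $q/v$ in the direction $x_0$ is at least $1$ throughout the perturbation, since $\nabla q(x_0)\cdot x_0/v_0\geq2$.

Fix $\eta>0$ and let $a$ minimize $\Phi_i(a)+\eta|a|^2/2$ on the ball. Then $\eta|a|^2/2\leq\Phi_i(0)-f_{i,0}(s_i)\to0$, so $a$ is interior for large $i$. Uniqueness of the maximizer makes $\Phi_i$ differentiable. With $L=L_i(s(a))$, we get $\eta a=-\lambda L$ for some $\lambda\geq1$. Using the criticality of $s_i$ and (\ref{eq:reach}) in the last step,
$$
f_{i,0}(s_i)\leq\Phi_i(a)\leq f_{i,0}(s(a))-|L|^2/\eta\leq f_{i,0}(s_i)+(K-1/\eta)|L|^2.
$$
For $\eta<1/K$ this forces $L=0$, so $a=0$ and $s(0)=s_i$. But then $s_i'$ is a second maximizer, a contradiction.

So take $x'$ with two maximizers $s_\pm$ and maximum $\lambda$, close to $f_\omega(s_0)\geq1$. Let $\Sigma$ be the hyperplane bisecting $s_\pm$. Let $\chi$ be continuous, equal to $1$ at $s_\pm$ and to $0$ on $\Sigma$, and choose $\psi\in H^k$ uniformly close to $\chi x'$. For small $\theta>0$, the function $f_{(x'+\theta\psi,v)}$ exceeds $\lambda(1+\theta)$ at $s_\pm$ and is below this value on $\Sigma\cap S$.

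Divide $x'+\theta\psi$ by $\sqrt{\lambda(1+\theta)}$. The resulting pair has rate at most $I_2$ plus an arbitrarily small amount. On a neighborhood of it, $A_t$ eventually contains $s_\pm$ and misses $\Sigma$. The large deviation lower bound gives
\begin{equation}\label{eq:lower}
\liminf t^{-2}\log\Pp(A_t\text{ is disconnected})\geq-I_2.
\end{equation}

\step{Step 6: branching is rarer.} By (\ref{eq:sandwich}), (\ref{eq:upper}) and (\ref{eq:lower}), it remains to show that $\inf_{{\cal K}_{\rm br}}I>I_2$. If not, then by Step 4 some $\omega\in{\cal K}_{\rm br}$ has $I(\omega)=I_2$. Let $J$ and $J'$ belong to its two contact sequences, with $J$ local.

By (\ref{eq:replace}), $x$ has least norm given $Jx$. So each component of $x$ lies in the span of the elements of $H$ that represent $J$, and likewise for $J'$. Beyond the value and gradient at $s_0$, the map $J$ involves $\partial_e^2$ at $s_0$, while $J'$ involves either the second derivative in another direction or the value at another point. By (B) these $D+3$ functionals are linearly independent on $H$. Hence $x\in H_1^k$, where $H_1$ is spanned by the elements that represent the value and gradient at $s_0$.

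Deform each $\omega_i$ of the local sequence to $\omega_i^\theta$, using the base point $s_i$. By concavity of $q-|\cdot|^2$,
$$
q(x_i^\theta)-\lambda_iv_i^\theta\geq(1-\theta)\{q(x_i)-\lambda_iv_i\}+\theta\{q(\bar x_i)-\lambda_i\bar v_i\}-\theta|x_i-\bar x_i|^2.
$$
The last two terms vanish to second order at $s_i$. So $f_{\omega_i^\theta}(s_i')\geq\lambda_i-(K\theta+o(1))h_i^2$, and multiplying $x_i^\theta$ by $(1+K\theta|\cdot-s_i|^2)^{1/2}$ gives a contact sequence again. Its limit has the same value of $J$ as $x^\theta+\theta\psi$, where $\psi\in H^k$ is fixed and satisfies $J\psi=(0,0,Kx_0/2)$.

This $\psi$ is orthogonal to $H_1^k$, which contains $x^\theta$. By (\ref{eq:replace}) and (\ref{eq:descent}),
$$
I_2\leq I(\omega^\theta)+\tfrac12\theta^2\|\psi\|_H^2\leq I_2-\theta\{I(\omega)-I(\bar\omega)\}+\tfrac12\theta^2\|\psi\|_H^2.
$$
Letting $\theta\to0$ and using (\ref{eq:onepoint}) gives $\omega=\bar\omega$, which contradicts (\ref{eq:nolocal}). \qed

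\subsection{Large degrees of freedom, with $t/\sqrt\nu$ unbounded}

In the remaining regime the exponent does not depend on the cone, the covariance or the search region.

\begin{theorem}\label{thm:far}
Let $\nu\to\infty$ and $t/\sqrt\nu\to\infty$. Under (A), $\log P\sim\nu\log\eps$ and $|\Delta|\leq P^{3/2-o(1)}$. Under (B), $\Delta=P^{3/2+o(1)}$, and in particular $\Delta$ is eventually positive.
\end{theorem}

\noindent{\bf Proof:} Here $\eps\to0$, so factors $K^\nu$ and $\eps^{-K}$ are $\eps^{o(\nu)}$. Fix a small $\delta>0$. By Fernique's theorem and independence, $\Pp(M>\sqrt\nu\,\eps^{-\delta})\leq\exp(-c\nu\eps^{-2\delta})$. This is smaller than every power of $\eps^\nu$, and we discard this event. We shall use the following bound repeatedly: if $J$ has $p\leq3$ entries and $\Var(J\xi)\geq cI_{p\times p}$, then
\begin{equation}\label{eq:ball}
\Pp\big(|(JY)_j|\leq a_j\sqrt\nu,\ j=1,\dots,p\big)\leq(Ka_1\cdots a_p)^\nu.
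\end{equation}
It holds because a ball of radius $a\sqrt\nu$ in $\real^\nu$ has volume at most $(Ka)^\nu$.

On $A_t$ we have $|Y|\leq\eps M$. A net of mesh $\eps$ and (\ref{eq:ball}) give $P\leq\eps^{(1-\delta-o(1))\nu}$. Conversely, $s\in A_t$ if
\begin{equation}\label{eq:suff}
X(s)\in C,\qquad|X(s)|\geq\sqrt\nu,\qquad|Y(s)|\leq\eps\sqrt\nu,
\end{equation}
which has probability at least $(c\eps)^\nu$. So $\log P\sim\nu\log\eps$.

Use Lemma \ref{lem:transfer} with (\ref{eq:g}) and distance $\eps$. Since $|b|\geq|y|$, we have $W_p=O(\nu^K)$. Write $f[s,s']=(f(s')-f(s))/|s'-s|$. By (\ref{eq:rival}), a path within $\eps$ of one having a critical point with a rival has points $s\neq s'$ with
$$
|Y(s)|\leq K\sqrt\nu\,\eps^{1-\delta},\qquad|Y[s,s']|\leq K\sqrt\nu\,\eps^{1/2-\delta}.
$$
Both vectors are $KM$-Lipschitz in $s$ and in the length and direction of $s'-s$. So we may restrict these parameters to a net of size $\eps^{-K}$. Under (A) the variance of $(\xi(s),\xi[s,s'])$ is bounded below. Applying (\ref{eq:ball}), then letting $p\to\infty$ in Lemma \ref{lem:transfer} and $\delta\to0$, we get $\Ee\Nsec\leq\eps^{(3/2-o(1))\nu}$.

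Assume (B). A branching point gives two small difference quotients, along lines at least $\pi/4$ apart. The maps $f\mapsto(f(s),f[s,s'],f[s,s''])$ have uniformly bounded affine right inverses, so Lemma \ref{lem:interp} applies. The same argument gives $\Ee\Nbr\leq\eps^{(2-o(1))\nu}$.

Finally, fix an interior point $s_0$ and a unit vector $e$. Put $h=\eps^{1/2-\delta}$ and $s_\pm=s_0\pm he$, with bisecting hyperplane $\Sigma$. The conditional standard deviation of $\xi(s_-)$ given $\xi(s_+)$ is of order $h$. So (\ref{eq:suff}) holds at both points with probability at least $(c\eps^2/h)^\nu$.

For $s\in\Sigma\cap S$, write $s=s_0+ae'$ with $a\geq0$ and $e'\perp e$ a unit vector, or $e'=0$ if $a=0$. Let $\bar f$ be the average of $f(s_\pm)$, and apply Lemma \ref{lem:interp} to
$$
f\mapsto\Big(\bar f,\ f[s_-,s_+],\ \frac{f(s)-\bar f}{a+h^2}\Big).
$$
In the variable $w$ centered at $s_0$, a right inverse is given by $1$, $e\cdot w$ and $e'\cdot w+h^2-(e\cdot w)^2$. Hence $\xi(s)$ has standard deviation at least $ch^2$ given $\xi(s_\pm)$.

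Given (\ref{eq:suff}) at $s_\pm$, the probability that $|Y|\leq K\sqrt\nu\,\eps^{1-\delta}$ somewhere on an $\eps$-net of $\Sigma\cap S$ is therefore at most $\eps^{-K}(K\eps^{1-\delta}/h^2)^\nu=\eps^{-K}(K\eps^\delta)^\nu\to0$. Thus $A_t$ is disconnected with probability at least $\eps^{(3/2+\delta+o(1))\nu}$, and (\ref{eq:sandwich}) completes the proof. \qed

\subsection{Uniformity in the degrees of freedom}

\begin{theorem}\label{thm:main}
Let $T$ be $T_{\rm IN}$ or $T_{\rm LR}$ for a closed convex cone $C$, and assume (A). There are $c>0$ and $t_0$, depending only on $S$, $r$ and $C$, such that
$$
|\widehat P-P|\leq P^{1+c}\qquad\text{for all }t\geq t_0\text{ and }D<\nu\leq\infty.
$$
Under (B) they can be chosen so that, in the same range,
$$
0<P^{1/c}\leq\widehat P-P\leq P^{1+c}.
$$
\end{theorem}

\noindent{\bf Remark:} The proof does not give numerical values for $c$ and $t_0$. The cone is held fixed, and we make no claim about cones whose dimension grows with $n$.

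\medskip
\noindent{\bf Proof:} Otherwise there are $\nu_i$ and $t_i\to\infty$ at which an inequality fails with $c=1/i$. Along a subsequence, either $\nu_i$ is a finite constant, or $\nu_i\to\infty$ and $t_i/\sqrt{\nu_i}$ converges in $[0,\infty]$. By Theorem \ref{thm:fixed}, \ref{thm:prop} or \ref{thm:far}, $P\to0$ and $\liminf\log|\Delta|/\log P>1$. Under (B), $\Delta$ is eventually positive and this ratio has a finite limit. Both conclusions contradict the choice of the sequence. \qed

\section{Application}\label{sec:app}

The fMRI analysis of \citet{TW} has $D=3$, $\nu=110$ and a planar cone with an angle of about $61^\circ$. For such a design, under (B), Theorem \ref{thm:main} says that a threshold $t\geq t_0$ at which (\ref{eq:TW}) gives the nominal level $\alpha<1$ has true size in $[\alpha-\alpha^{1+c},\alpha)$. The same $t_0$ and $c$ serve for every $\nu\geq4$.

Theorem \ref{thm:fixed} shows which terms of the expected EC matter in a small study. For fixed $\nu$, the density $\rho_d(t)$ is of order $t^{d-\nu}$. When $\nu\geq D+3$, it dominates the error exactly when $\nu>3D-2d-2$. In three dimensions, all four densities dominate the error if and only if $\nu\geq8$.

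For a long study the relevant exponent is $\beta(0)$. Suppose the noise is white noise smoothed by a Gaussian kernel, so that after scaling $r=e^{-h^2/2}$ with $h=|s'-s|$. Suppose also that $S$ is convex and that $a=u\cdot u'\geq0$ for all unit vectors $u,u'\in C$, as holds for the cone above. In (\ref{eq:sigmac}), subtract from $u'\cdot X(s')$ the element $r\,u'\cdot X(s)+ar\,u\cdot\dot X(s)(s'-s)$ of ${\cal T}(s,u)$. The remaining variance is
$$
(1-a^2)(1-r^2)+a^2(1-r^2-h^2r^2)\leq(1-a^2)(1-r^2)+2a^2(1-r)^2\leq2(1-ar)^2.
$$
With $w=h^2/2$, the first inequality reduces to $e^{2w}-4e^w+3+2w\geq0$, whose left side vanishes at $0$ and has derivative $2(e^w-1)^2$. The second reduces to $(1+a)(1+r^2)\geq4ar$. The bound is attained in the limit $h\to0$ with $u'=u$ and $s$ interior. So $\sigma_c^2=2$, and
$$
\widehat P-P=P^{3/2+o(1)}
$$
as $t,\nu\to\infty$, both when $t^2/\nu\to0$ and, by Theorem \ref{thm:far}, when $t^2/\nu\to\infty$.

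\appendix

\section{Counting critical points}\label{app}

\noindent{\bf Proof of Lemma \ref{lem:KR}:} We use the standard double fibration argument, which needs only Lipschitz maps. It is enough to work near a point $s_0\in F$. Regress $Z$ on $\zeta=(Z(s_0),\nabla_FZ(s_0))$ and condition on the residual. For $s$ in a non-random neighborhood of $s_0$, the map $\zeta\mapsto(Z(s),\nabla_FZ(s))$ is an affine isomorphism that is $C^2$ in $s$.

Let $\Phi(s,\zeta)=b(Z(s))^\top\nabla_FZ(s)$, and let $\cal M$ be its zero set in the open region where $b\neq0$. In the coordinates $(s,z,\nabla_FZ)$ we can solve $\Phi=0$ locally for one row of $\nabla_FZ$. So $\cal M$ is locally a Lipschitz graph, of the same dimension as $\zeta$, with $z$ among its free coordinates. By Rademacher's theorem, $b$ is differentiable at $z$ for almost every point of $\cal M$.

At such points the tangent space is $\ker d\Phi$. The Jacobians of the projections of $\cal M$ onto $\zeta$ and onto $s$ therefore have ratio $|\det\partial_s\Phi|/\det(\partial_\zeta\Phi\,\partial_\zeta\Phi^\top)^{1/2}$. Apply the area formula to the first projection and the coarea formula to the second \citep[Theorem 3.2.22]{Fed69}. The expected sum becomes an integral over $s$ of $\psi|\det\partial_s\Phi|$ against the Gaussian measure of $\zeta$, disintegrated at $\Phi=0$. Given $Z(s)=z$, the vector $\Phi$ is linear in $\nabla_FZ(s)$. After averaging over the residual it is ${\rm N}(0,|b|^2I_{d\times d})$, with density $(2\pi)^{-d/2}|b|^{-d}$ at zero. This is the formula. \qed

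\medskip
\noindent{\bf Proof of Lemma \ref{lem:morse}:} Apply Lemma \ref{lem:KR} to indicators for which the right side vanishes. Almost surely, at each zero of $\nabla_FG$ in $A_t$, we have $G<0$, the gradient $\dot G$ is differentiable, and $\nabla_F^2G$ is non-singular. The same formula on a local extension of $F$ shows that no such zero lies on the boundary of $F$. By compactness there are finitely many.

Near each zero, replace $G$ by its second order Taylor polynomial, using a cutoff at a small radius. At distance $h$ from the zero this changes $G$ by $o(h^2)$ and $\dot G$ by $o(h)$, so no new zeros appear. Then smooth $G$ elsewhere by a small $C^1$ change. For each $\eta>0$ this gives a smooth $\tilde G$ with the same critical points, critical values and Hessians, such that $|\tilde G(s')-G(s')|\leq\eta|s'-s|^2$ for every critical $s$. As $0$ is a regular value on every face, $\{\tilde G\leq0\}$ is homeomorphic to $A_t$.

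By stratified Morse theory \citep{GM}, this set is built up to homotopy by attaching one cell for each critical point, in order of critical value. The dimension of the cell is the index of $\nabla_F^2G$. Zeros of $\nabla_FG$ that are not critical do not change the homotopy type, since the tangent cones are convex. This gives the formula for $\varphi(A_t)$; see also \citet[Chapter 9]{RFG}. The chosen global minimizer contributes $1$ whenever $A_t\neq\emptyset$, which gives the formula for $\Delta$ and the first inequality.

A point of index at least two is branching, since $G$ decreases from it in two orthogonal directions. The cell of a point $s$ of index one is a short arc through $s$, with tangent $e$ say. If it does not join two components, its ends are connected in $\{\tilde G\leq G(s)\}\setminus\{s\}$. The connecting path meets the hyperplane through $s$ orthogonal to $e$ at some $s''\neq s$, and $G(s'')\leq G(s)+\eta|s''-s|^2$. We may take $s'$ on the arc. There are finitely many critical points, so along some sequence $\eta\to0$ the same ones behave in this way, and they are branching.

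The number of components of $A_t$ is the number of $0$-cells minus the number of $1$-cells that join components. All other cells come from branching points. So $\varphi(A_t)$ is at least the number of components minus $\Nbr$, and the second inequality follows. \qed

\end{document}
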